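# A Multi-Scale Pile-Up Mitigation Method with Optimal Fourth-Root Error Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pile-up fluctuations at a hadron collider grow as the square root of the mean number $\mu$ of overlaid collisions. We show that, for jet-like signals, the error left after mitigation can grow much more slowly. Our method removes as much transverse momentum as possible, subject to the removed part staying below the pile-up level in every window of a multi-scale family. At any $\mu$, and at a chosen confidence level, it leaves no momentum away from the signal. For signals of bounded $k$-jettiness, its error in the energy mover's distance and in the missing transverse momentum is at most of order $(\mu\log\mu)^{1/4}$. A matching lower bound shows that no method, analytic or learned, has a smaller worst-case error as $\mu\to\infty$, even in the leading constant. All results are proved analytically in a particle-level model that allows correlations within each collision.

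## 1 Introduction

### 1.1 Pile-Up at High Luminosity

At the High-Luminosity LHC, each collision of interest will be recorded together with as many as 200 others. The mean contribution of this pile-up is easily subtracted. Its fluctuations remain, and they create spurious jets and degrade the missing transverse momentum.

Hansen, Monk and Wiglesworth [1], building on [2], proposed filtering pile-up as white noise in the wavelet domain. They found in simulation that the noise level scales as $\sqrt\mu$ for $\mu\gtrsim20$. Their two algorithms use tuned thresholds with this scaling to decide which pixels of the event to keep.

Several other approaches exist. Area subtraction [3] removes an estimated uniform density, as do its particle-level and optimal-transport versions [4, 5]. SoftKiller [6] and PUPPI [7] cut on or reweight individual particles. SoftKiller was seen in simulation to improve on square-root scaling [6], and analytic studies in toy models are collected in [8]. More recent methods use neural networks [9, 10, 11]. To our knowledge, no method has been proved to beat square-root scaling uniformly over a class of signals, and the smallest achievable error has not been determined.

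This paper does both. Let $v$ be the mean sum of squared particle $p_T$ per unit area in one pile-up collision. Consider all signals whose $k$-jettiness, with jet radius $R$, is at most $\tau$. We prove that the smallest possible worst-case error is

$$
(1+o(1))\Big(\frac{8\pi}{3}\,v\,\mu\log\mu\Big)^{1/4}\sqrt{k\tau R}\qquad(\mu\to\infty).\tag{1}
$$

We give two algorithms. The first runs in nearly linear time and attains (1) up to a constant factor. The second attains the constant as well. Neither needs to know $\tau$ or the jet directions. In the same setting, the published forms of wavelet filtering, area-based subtraction, SoftKiller and PUPPI have worst-case errors of order at least $\sqrt\mu$.

Several tools come from statistics. Estimators defined by multi-scale constraints on the residual are developed in [12]. Scale-dependent thresholds, kernels chosen by optimal recovery, and lower bounds from a randomly placed bump appear in [13, 14]. Dyadic bounds on transport distances are standard [15], and our tree recursion is an analogue of one used in multiple testing [16]. The new elements are the one-sided formulation for energy flows, its locality property, and the law (1).

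### 1.2 Measuring the Quality of Pile-Up Mitigation

We work on the rapidity–azimuth cylinder $\Omega=\{|y|\le\pi\}$, with angular distance $d$. Momenta are in GeV. An event is represented by its energy flow $E=\sum_ip_i\delta_{x_i}$, where $p_i$ is the transverse momentum of the particle at $x_i$. We write $\langle f,E\rangle=\sum_ip_if(x_i)$, $E(A)$ for the $p_T$ in a region $A$, and $|E|=E(\Omega)$.

The observed event is $Y=S+Z$, where $S$ is the signal and $Z$ the pile-up. A mitigation method returns an estimate $\hat S$. Fix $R\le1$, and measure the error $\Delta=\hat S-S$ by

$$
\|\Delta\|=\sup\big\{\langle f,\Delta\rangle:\ |f|\le1,\ |f(x)-f(x')|\le d(x,x')/R\big\}.\tag{2}
$$

This is the dual form [17] of the energy mover's distance [18], with angles capped at $2R$. The choices $f=\pm1$ and $f=\cos(\phi-\phi_0)$ show that it bounds the errors in both the scalar $p_T$ sum and the missing transverse momentum vector.

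Jet-like events are described by the $k$-jettiness [19], which we use in its conical form,

$$
\tau_k(S)=\min_{b\subset\Omega,\ |b|\le k}\ \sum_ip_i\min\{1,\ d(x_i,b)/R\}.\tag{3}
$$

The points of a minimising set $b$ are the axes. Let $\mathcal S(k,\tau)$ be the set of signals with $\tau_k(S)\le\tau$. Their total $p_T$ and multiplicity are unrestricted. For $S\in\mathcal S(k,\tau)$ and $\theta\le R$, equation (3) gives

$$
S\big(d(\cdot,b)\ge\theta\big)\le\big\langle\min\{1,d(\cdot,b)/\theta\},S\big\rangle\le\tau R/\theta.\tag{4}
$$

The *worst-case error* of a method is the smallest $e$ such that $\|\Delta\|\le e$ with probability at least 95% for every $S\in\mathcal S(k,\tau)$.

### 1.3 Multi-Scale Windows on Collision Events

We examine events through *windows*, which are functions $\psi:\Omega\to[0,1]$ whose support has diameter at most a parameter $h\le R$. There are two kinds.

**Haar windows.** At level $j$, divide $\Omega$ into $4^j$ square cells of side $\ell_j=2\pi2^{-j}$. The windows are the indicators of these cells, that is, the Haar scaling functions. We use levels $j_0\le j\le J$, where $j_0$ is the first level with $\sqrt2\,\ell_j\le h$.

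**Cone windows.** Fix an integer $K$ and $0<\epsilon\le1$. The allowed radii are $\theta=(h/4K)(1+\epsilon)^{-n}$ for $n=0,1,\dots$, down to $\ell_J$. For each radius, choose a grid of $O((\epsilon\theta)^{-2})$ points that comes within $\epsilon\theta$ of every point of $\Omega$. For each non-empty set $a$ of at most $K$ grid points, called apexes, define

$$
\psi_{a,\theta}(x)=\min\big\{1,\ \big(1+\epsilon-d(x,a)/\theta\big)_+\big\}.
$$

We keep those functions whose support has diameter at most $h$. Integrating in polar coordinates about each apex gives

$$
\int\psi_{a,\theta}^2\le|a|\,(1+\epsilon)^4\,\pi\theta^2/6.\tag{5}
$$

Any set $b$ of at most $k\le K$ axes can be covered at any allowed radius. Move each axis to its nearest grid point, and split the discs of radius $(1+\epsilon)\theta$ about these points into connected clusters. Each cluster has diameter at most $4K\theta\le h$, so it defines a window $\psi_c$. These *covering windows* have disjoint supports and at most $k$ apexes in total. Since no axis moved by more than $\epsilon\theta$,

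$$
\big(1-d(x,b)/\theta\big)_+\le\sum_c\psi_c(x)\le1.\tag{6}
$$

We group the windows into $N_{\mathcal B}$ bands, one for each Haar level and one for each pair $(\theta,|a|)$. If the band of $\psi$ contains $n_\psi$ windows, put

$$
L_\psi=\log(N_{\mathcal B}\,n_\psi/\delta),\qquad\text{so that}\qquad\sum_\psi e^{-L_\psi}\le\delta.\tag{7}
$$

The parameter $\delta$ sets the confidence level.

For limits $\mu\to\infty$ we keep $K$ fixed and use the *standard settings*

$$
h=R/\log\mu,\qquad\epsilon=\delta=1/\log\mu,\qquad J=\lceil\log_2\mu\rceil.
$$

Then $N_{\mathcal B}=O(\log^2\mu)$ and every $L_\psi$ is $O(\log\mu)$. For cone windows, more precisely,

$$
L_{\psi_{a,\theta}}\le|a|\log\theta^{-2}+O(\log\log\mu).\tag{8}
$$

## 2 Model of the Pile-Up Collisions

The pile-up $Z$ is the sum of a Poisson number, with mean $\mu$, of independent copies of a single-collision energy flow $X$. The upper bounds on the error use two assumptions.

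**(A1)** $\mathbb E|X|^\alpha<\infty$ for some $\alpha>4$.

**(A2)** There are a constant $v>0$ and a function $\kappa\ge0$ with $\int_0^1\kappa(t)\,t\,dt<\infty$ such that, for all $f\ge0$,

$$
\mathbb E\sum_ip_i^2f(x_i)\le v\int f,\qquad
\mathbb E\sum_{i\ne j}p_ip_jf(x_i)f(x_j)\le\iint f(x)f(x')\,\kappa\big(d(x,x')\big).
$$

The sums run over the particles of $X$. These assumptions allow power-law spectra, rapidity dependence, and an integrable collinear singularity in the two-particle correlation.

The lower bound needs a definite probability law.

**(A3)** Each collision has a random continuous profile $g(x)\ge0$, bounded by a constant, with $\mathbb Eg(x)=1$. Given $g$, its particles form a Poisson process of intensity $g(x)\,dx\,F(dp)$. The spectrum $F$ is a finite measure with $\int p^2F(dp)=v>0$ and $\int p^\alpha F(dp)<\infty$ for some $\alpha>4$.

The profile can describe multiplicity fluctuations, long-range ridges and mini-jets of finite width. The case $g\equiv1$ is the white-noise picture of [1]. Assumption (A3) implies (A1) and (A2), with the same $v$ and a constant $\kappa$.

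We write $\sigma=\sqrt{v\mu}$ for the noise level.

## 3 Soft-QCD Collisions in Multi-Scale Windows

Let $m_\psi$ and $V_\psi$ be the mean and variance of $\langle\psi,Z\rangle$. Let $B$ be the smallest number, at least 1, with $\mu\,\mathbb P(|X|>B)\le\delta$. Under (A1) and the standard settings, Markov's inequality gives

$$
B\log\mu=o(\mu^{1/4}).\tag{9}
$$

Each window is assigned the threshold

$$
q_\psi=m_\psi+\sqrt{2V_\psi L_\psi}+BL_\psi/3.\tag{10}
$$

The thresholds depend only on the law of pure pile-up, which we take to be known.

**Lemma 1.** *Assume (A1) and (A2).*

*(a) $V_\psi=\mu\,\mathbb E\langle\psi,X\rangle^2\le\mu v_h\int\psi^2$, where $v_h=v+2\pi\int_0^h\kappa(t)\,t\,dt$.*

*(b) With probability at least $1-2\delta$, every window satisfies $\langle\psi,Z\rangle\le q_\psi$.*

*(c) For each window and each $t>0$, $\ \mathbb P\big(\langle\psi,Z\rangle<m_\psi-\sqrt{2V_\psi t}\big)\le e^{-t}$.*

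*Proof.* Put $\xi=\langle\psi,X\rangle\ge0$. The compound Poisson formula reads

$$
\log\mathbb E\,e^{\lambda(\langle\psi,Z\rangle-m_\psi)}=\mu\,\mathbb E\big[e^{\lambda\xi}-1-\lambda\xi\big],\tag{11}
$$

and the variance is $\mu\,\mathbb E\xi^2$. Expand $\xi^2$ over pairs of particles and apply (A2). Only pairs within distance $h$ contribute, and $2\psi(x)\psi(x')\le\psi(x)^2+\psi(x')^2$. This proves (a).

For $\lambda<0$, the right side of (11) is at most $\lambda^2V_\psi/2$. Chernoff's bound then gives (c).

For (b), delete all collisions with $|X|>B$. This changes $Z$ with probability at most $\delta$, and increases neither $m_\psi$ nor $V_\psi$. Now $\xi\le B$, so (11) is at most $\lambda^2V_\psi/[2(1-\lambda B/3)]$ for $0<\lambda<3/B$. Chernoff's bound [20, §2.4] shows that $q_\psi$ is exceeded with probability at most $e^{-L_\psi}$. Summing over windows with (7) completes the proof. ∎

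The variance identity in (a) holds for any bounded function, including a wavelet. The square-root law observed in [1] is therefore exact for the ensemble standard deviation at every $\mu$. Since $v_h\to v$ as $h\to0$, correlations within a collision drop out of the bound at small angles.

## 4 Description of Subtraction Algorithms

Call an energy flow $U$ *admissible* if $\langle\psi,U\rangle\le q_\psi$ for every window in use. Both algorithms remove the largest admissible part of the event:

$$
\hat S=Y-U,\qquad U\text{ maximises }|U|\text{ among admissible flows with }0\le U\le Y.\tag{12}
$$

Any maximiser may be used. The output consists of the observed particles, each multiplied by a weight $r_i\in[0,1]$, and can be passed directly to a jet algorithm.

### 4.1 Fast Haar Subtraction

The first algorithm uses only Haar windows.

- In each occupied cell $Q$ of level $J$, set $\bar u(Q)=Y(Q)$.
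- Work from level $J$ to level $j_0$. Set $u(Q)=\min\{q_Q,\bar u(Q)\}$, where $\bar u$ of a coarser cell is the sum of $u$ over its four children.
- Give the particle at $x_i$ the weight $r_i=1-\prod_{Q\ni x_i}u(Q)/\bar u(Q)$, with $0/0=0$.

This solves (12). By induction on the level, any admissible $U'\le Y$ has $U'(Q)\le u(Q)$. Also by induction, the factors from $Q$ and its descendants remove exactly $u(Q)$ from $Q$. Factors from coarser cells only reduce this amount. The removed flow is therefore admissible, and it attains the bound in every cell of level $j_0$.

For $n$ particles the cost is $O(nJ)$ operations.

### 4.2 Optimal Cone Subtraction

The second algorithm uses both kinds of window.

- Evaluate $\langle\psi,Y\rangle$ in all Haar and cone windows.
- For each window above threshold, impose $\sum_i(1-r_i)\,p_i\,\psi(x_i)\le q_\psi$.
- Minimise $\sum_ir_ip_i$ over $r_i\in[0,1]$ subject to these constraints.

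For fixed $K$, this linear program has size polynomial in $n$ and $\mu$.

If tracking identifies the vertex of every charged particle, either algorithm can be applied to the neutral particles alone. The upper bounds below then hold with the neutral value of $v$.

## 5 Results

### 5.1 Guarantees at Any Pile-Up

Define the slack in a window by $w_\psi=q_\psi-\langle\psi,Z\rangle$. Let $q_{\rm tot}$ be the sum of $q_Q$ over the cells of level $j_0$. For $j_0\le j\le j'\le J$, put

$$
W_j=\sum_{Q\text{ of level }j}\min\{S(Q),w_Q\},\qquad
T_{j,j'}=\frac{\sqrt2}{R}\Big(\sum_{i=j+1}^{j'}\ell_iW_i+\ell_{j'}\,q_{\rm tot}\Big).
$$

Let $A^h$ be the set of points within distance $h$ of some point of $A$.

**Theorem 1.** *Suppose that $Z$ is admissible. The following hold for every signal and all $j_0\le j\le j'\le J$.*

*(a) For both algorithms, $\hat S(A)\le S(A^h)$ for every region $A$.*

*(b) For both algorithms, $\|\Delta\|\le2W_j+T_{j,j'}$.*

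*(c) Let $S\in\mathcal S(k,\tau)$ with $k\le K$, and let $\psi_c$ be the covering windows of its axes at any allowed radius $\theta$. Then the cone algorithm satisfies*

$$
\|\Delta\|\le\sum_cw_{\psi_c}+\frac{\tau R}{\theta}+2\tau+\frac{6kh}{R}\,W_j+T_{j,j'}.\tag{13}
$$

By (a), a region with no signal nearby is left empty, so no isolated pile-up jet survives. The hypothesis holds with probability at least $1-2\delta$ by Lemma 1. The theorem itself is deterministic and allows any non-negative thresholds, including thresholds calibrated on zero-bias data.

*Proof.* We use throughout that $\Delta=Z-U$ and $U-Z\le S$.

(a) Define $U'$ to equal $Z$ on $A$, $\min(U,Z)$ on $A^h\setminus A$, and $U$ elsewhere. Then $0\le U'\le Y$. If the support of a window meets $A$, it lies in $A^h$, where $U'\le Z$. Otherwise $U'\le U$ on that support. In both cases the constraint is satisfied, so $U'$ is admissible and $|U'|\le|U|$. This last inequality says

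$$
\Delta(A)\le(U-Z)_+(A^h\setminus A)\le S(A^h\setminus A).\tag{14}
$$

Adding $S(A)$ gives (a). Taking $A=\Omega$ shows that the deficit $D=-\Delta(\Omega)$ is non-negative.

(b) In each cell, $-\Delta(Q)=U(Q)-Z(Q)\le\min\{S(Q),w_Q\}$. The values $\Delta(Q)$ at one level sum to $-D\le0$. Hence, at level $i$,

$$
\sum_Q\Delta(Q)_+\le\sum_Q\Delta(Q)_-\le W_i.\tag{15}
$$

Take $f$ as in (2). Let $f_i$ be constant on each cell of level $i$ and equal to $f$ at its centre. Both $|f-f_i|$ and $|f_i-f_{i-1}|$ are at most $\ell_i/(\sqrt2R)$. The total variation of $\Delta$ is at most $|Z|+|U|\le2q_{\rm tot}$. Telescoping from level $j$ to level $j'$ and using (15) gives

$$
\langle f-f_j,\Delta\rangle\le T_{j,j'}.\tag{16}
$$

Equation (15) also gives $\langle f_j,\Delta\rangle\le2W_j$, which proves (b).

(c) We improve the bound on $\langle f_j,\Delta\rangle$. Put $\chi=\sum_c\psi_c$. By (6) and (4),

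$$
D=\langle\chi,U-Z\rangle+\langle1-\chi,U-Z\rangle\le\sum_cw_{\psi_c}+\frac{\tau R}{\theta}.\tag{17}
$$

Let $A_t=\{f_j>t\}$. Since $f_j=-1+\int_{-1}^1\mathbf 1_{A_t}\,dt$,

$$
\langle f_j,\Delta\rangle=D+\int_{-1}^1\Delta(A_t)\,dt.\tag{18}
$$

Between points at distance at most $h$, the function $f_j$ changes by at most $(h+\sqrt2\,\ell_j)/R\le2h/R$. Thus $A_t^h\setminus A_t$ lies in the strip $C_t=\{t-2h/R\le f_j\le t\}$.

Call $t$ exceptional if $C_t$ contains a point within $h$ of an axis. The value of $f_j$ at that axis then lies in $[t-4h/R,\ t+2h/R]$. The exceptional values therefore have total length at most $6kh/R$. For these we use $\Delta(A_t)\le W_j$, which follows from (15) because $A_t$ is a union of cells.

For all other $t$, equation (14) bounds $\Delta(A_t)$ by the signal in $C_t$ that is further than $h$ from every axis. Each point belongs to $C_t$ for a range of $t$ of length $2h/R$. By (4), these values of $t$ contribute at most $(2h/R)(\tau R/h)=2\tau$ to the integral.

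Combining the two contributions with (16)–(18) gives (13). ∎

### 5.2 Error at High Pile-Up

We allow the $k$-jettiness to grow with the pile-up. Fix $k$ and constants $\tau_0,\gamma>0$, and suppose that

$$
\tau_0\le\tau\le\mu^{1/2-\gamma}.\tag{19}
$$

Define

$$
\Lambda=\log\frac{\sigma}{\tau},\qquad
M=2\Big(\frac{\pi\Lambda}{3}\Big)^{1/4}\sqrt{k\tau R\,\sigma},\qquad
\theta_*=\frac{2\tau R}{M}.
$$

For fixed $\tau$ we have $\Lambda\sim\frac12\log\mu$, and $M$ reduces to (1). The angle $\theta_*$ balances the noise in $k$ cones against the signal that the cones miss:

$$
k\sigma\theta_*\sqrt{\pi\Lambda/3}=\tau R/\theta_*=M/2.\tag{20}
$$

Throughout the range (19),

$$
\Lambda\asymp\log\mu,\qquad\log\theta_*^{-2}=(1+o(1))\Lambda,\qquad(\mu\log\mu)^{-1/4}\lesssim\theta_*\lesssim\mu^{-\gamma/2}.\tag{21}
$$

Also $B\log\mu=o(M)$, by (9).

**Theorem 2.** *Assume (A1), (A2) and the standard settings, and let $k\le K$. Each bound below holds with probability at least $1-4/\log\mu$, uniformly over $\tau$ in the range (19) and over the stated signals.*

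*(a) For $S\in\mathcal S(k,\tau)$, the cone algorithm has $\|\Delta\|\le(1+o(1))M$.*

*(b) For $S\in\mathcal S(k,\tau)$, the Haar algorithm has $\|\Delta\|=O(M)$.*

*(c) For an arbitrary signal, both algorithms have $\|\Delta\|=O\big(\sqrt{\mu\log\mu}\,(\log\mu+\sqrt B)\big)$.*

If $|X|$ has an exponential moment, then $B=O(\log\mu)$. Part (c) then gives square-root scaling, up to logarithms, even for signals with no jet structure.

*Proof.* By (21), for large $\mu$ there are an allowed radius $\theta=(1+o(1))\theta_*$ and a level $j$ with $\theta_*\le\ell_j<2\theta_*$. Let $\psi_c$ be the covering windows at radius $\theta$. They depend on $S$ but not on $Z$.

We apply Lemma 1 three times:

- part (b) to all windows;
- part (c) to every Haar cell, with $t=L_Q$;
- part (c) to the covering windows, with $t=\log(k/\delta)$.

The total failure probability is at most $4\delta$. Outside this event $Z$ is admissible, and every cell of level $i$ satisfies

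$$
w_Q\le\bar w_i:=C\big(\sigma\ell_i\sqrt{\log\mu}+B\log\mu\big)\tag{22}
$$

for a constant $C$. The same expression bounds $q_Q-m_Q$, so $q_{\rm tot}=O(\mu)$.

At most nine cells of level $i$ come closer than $\ell_i$ to a given axis. Using (22) in those cells and (4) in the rest gives

$$
W_i\le9k\,\bar w_i+\tau R/\ell_i.
$$

By (20) and (21), it follows that $W_j=O(M)$. Summing over finer levels and using $\tau=M\theta_*/2R$,

$$
T_{j,J}=O\big(\theta_*M+\tau\log\mu+1\big)=o(M).
$$

Theorem 1(b) now proves (b).

For (a), let $\psi_c$ have $k_c$ apexes. Lemma 1(a), together with (5), (8) and (21), gives

$$
V_{\psi_c}\le(1+o(1))\,\sigma^2k_c\,\pi\theta_*^2/6,\qquad L_{\psi_c}\le(1+o(1))\,k_c\Lambda.
$$

The slack in this window obeys

$$
w_{\psi_c}\le\sqrt{2V_{\psi_c}L_{\psi_c}}+\sqrt{2V_{\psi_c}\log(k/\delta)}+BL_{\psi_c}/3.
$$

Since $\log(k/\delta)=o(\Lambda)$ and $\sum_ck_c\le k$, equation (20) yields $\sum_cw_{\psi_c}\le(1+o(1))M/2$. The second term of (13) is also $(1+o(1))M/2$. The remaining three terms are $o(M)$, because $\theta_*\to0$ and $h\to0$. This proves (a).

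For (c), equation (22) gives $W_i\le4^i\bar w_i$ for any signal. Theorem 1(b) with $j=j_0$ then yields

$$
\|\Delta\|=O\big(\sqrt\mu\,\log^{3/2}\mu+B\log\mu/\ell_{j'}+\mu\,\ell_{j'}\big).
$$

Choosing $\ell_{j'}\asymp\sqrt{B\log\mu/\mu}$ completes the proof. ∎

### 5.3 A Lower Bound for All Methods

In this section a method is any rule, possibly randomised, applied to the list of observed particles. It may use their exact momenta and positions, the law of the pile-up, and the values of $k$ and $\tau$. Trained networks are included.

**Theorem 3.** *Assume (A3) and (19), and fix $0<\eta<1/3$. For every estimate $\hat P_x$ of the momentum component $P_x(S)=\langle\cos\phi,S\rangle$, there is a signal $S\in\mathcal S(k,\tau)$ with*

$$
\mathbb P\big(|\hat P_x-P_x(S)|\ge(1-3\eta)M\big)\ge\tfrac12-o(1).
$$

*The $o(1)$ term does not depend on the method.*

Since $\|\hat S-S\|\ge|P_x(\hat S)-P_x(S)|$ and $\eta$ is arbitrary, Theorems 2 and 3 together give the main result.

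**Corollary.** *Under (A3) and (19), the smallest worst-case error of any method is $(1+o(1))M$, both in the energy mover's distance and in the missing transverse momentum. The cone algorithm attains it simultaneously for all $k\le K$ and all $\tau$ in the range (19).*

*Proof of Theorem 3.* We construct two random signals that point in opposite directions and cannot be told apart.

*Step 1: reduction to white noise.* Let $G$ be the sum of the profiles of all collisions, and put $\mu'=(1-\eta)\mu$. The law of large numbers holds in the supremum norm for bounded random continuous functions on $\Omega$ [21, Ch. 7]. Hence $G\ge\mu'$ everywhere with probability tending to one.

Replacing $G$ by $\max(G,\mu')$ therefore changes all probabilities by $o(1)$. After this replacement, the pile-up is the union of two independent parts. One is a Poisson process $Z_0$ of intensity $d\lambda=\mu'\,dx\,F(dp)$, and the other is driven by $(G-\mu')_+$. Adding an independent part cannot increase a total variation distance. It is thus enough to prove indistinguishability in the presence of $Z_0$ alone.

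*Step 2: the signals.* Let $\Pi_+$ and $\Pi_-$ be squares of side $\eta$ centred at $(y,\phi)=(0,0)$ and $(0,\pi)$. Then $\pm\cos\phi\ge1-\eta$ on $\Pi_\pm$. Each square contains $k$ groups of $\nu\asymp\theta_*^{-2}$ discs of radius $\theta_*$, all disjoint. By (21), $\log\nu=(1+o(1))\Lambda$.

To generate $S_\pm$, choose one disc uniformly and independently from each group in $\Pi_\pm$. In a chosen disc with centre $z$, emit a Poisson process of particles with intensity

$$
\frac pv\,s(x)\,dx\,F(dp),\qquad
s(x)=\frac{3P}{\pi\theta_*^2}\Big(1-\frac{d(x,z)}{\theta_*}\Big)_+,\qquad
P=\frac{(1-\eta)M}{k}.
$$

The mean $p_T$ density of this process is $s$, and

$$
\int s=P,\qquad\int s(x)\,d(x,z)\,dx=\frac{P\theta_*}{2},\qquad\int s^2=\frac{3P^2}{2\pi\theta_*^2}.
$$

Thus $|S_\pm|$ has mean $(1-\eta)M$ and variance $kP\int p^3F(dp)/v=O(M)$. The $k$-jettiness is at most $\sum_ip_i\,d(x_i,z_i)/R$, where $z_i$ is the centre of the disc containing $x_i$. This sum has mean $(1-\eta)\tau$ and variance $O(\theta_*^2M)=O(\tau^2/M)$. By Chebyshev's inequality, with probability tending to one,

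$$
S_\pm\in\mathcal S(k,\tau)\qquad\text{and}\qquad\pm P_x(S_\pm)\ge(1-3\eta)M.\tag{23}
$$

*Step 3: the signals are undetectable.* In a chosen disc, the intensity $\lambda$ is multiplied by $1+\zeta$, where $\zeta=p\,s(x)/(v\mu')\ge0$. By (20),

$$
I:=\int\zeta^2\,d\lambda=\frac{\int s^2}{v\mu'}=2(1-\eta)\Lambda.
$$

The likelihood ratio for that disc against pure pile-up is $\mathcal L=e^{-\int\zeta\,d\lambda}\prod_i\big(1+\zeta(x_i,p_i)\big)$. For $1\le\beta\le2$, the Poisson generating functional and Taylor's theorem give, under pure pile-up,

$$
\mathbb E\mathcal L^\beta=\exp\int\big[(1+\zeta)^\beta-1-\beta\zeta\big]d\lambda\le e^{\beta(\beta-1)I/2}.\tag{24}
$$

The likelihood ratio $\bar{\mathcal L}$ for a whole group is the average of $\nu$ independent copies of $\mathcal L$. The von Bahr–Esseen inequality [22] states that $\mathbb E|\sum_i\xi_i|^\beta\le2\sum_i\mathbb E|\xi_i|^\beta$ for independent centred variables and $1\le\beta\le2$. Also $\mathbb E|\mathcal L-1|^\beta\le\mathbb E\mathcal L^\beta+1\le2\,\mathbb E\mathcal L^\beta$. Taking $\beta=1+\eta$, we obtain

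$$
\mathbb E|\bar{\mathcal L}-1|^\beta\le4\,\nu^{-\eta}\,e^{\eta(1-\eta^2)\Lambda}=4\,e^{-(\eta^3+o(1))\Lambda}\longrightarrow0.
$$

The $k$ groups are independent. The laws of the observed event under $S_+$ and under $S_-$ are therefore each within total variation distance $\frac k2\,\mathbb E|\bar{\mathcal L}-1|=o(1)$ of pure pile-up. Hence they are within $o(1)$ of each other.

*Step 4: conclusion.* It follows that $\mathbb P_+(\hat P_x\le0)+\mathbb P_-(\hat P_x>0)\ge1-o(1)$. One of these two probabilities is at least $\frac12-o(1)$. When the corresponding event occurs and (23) holds, the error is at least $(1-3\eta)M$. The probability is an average over random signals, so the same bound holds for some fixed signal satisfying (23). ∎

### 5.4 Comparison with Existing Methods

We now evaluate existing methods by the same criterion. All particles are taken to be neutral, as they are after ideal treatment of the charged tracks.

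**Proposition 4.** *Assume (A3) with $g\equiv1$ and a spectrum of unbounded support. For $k\ge1$ and $\tau>0$, each of the following has worst-case error at least as stated, for some $c>0$ and all large $\mu$.*

*(a) Any method that keeps or discards whole pixels of a fixed array, including both algorithms of [1]: $c\mu$.*

*(b) Particle-level SoftKiller with a fixed grid, and PUPPI with the $p_T$ cuts of [7]: $c\mu$.*

*(c) Any method that removes a total $p_T$ of at most $4\pi^2\rho$, as in [4, 5]: $c\sqrt\mu$. Here $\rho$ is either the true mean pile-up density or the median density over a fixed grid of at least three equal patches.*

*(d) Any method that sees only the $p_T$ sums in towers of fixed size, including the tower versions of SoftKiller and PUPPI: $c\sqrt\mu$.*

*Proof.* In each case we use $\|\Delta\|\ge\big||\hat S|-|S|\big|$.

(a) With probability tending to one, every pixel contains pile-up $(1+o(1))m$, where $m\propto\mu$. Let $S$ be one particle with $p_T=m/2$. If no pixel is kept, then $|\hat S|=0$. Otherwise $|\hat S|\ge(1-o(1))m$. In both cases the error is at least $(1-o(1))m/2$.

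(b) Both methods discard neutral particles below a cut that tends to infinity in probability. For SoftKiller, the cut is the median of the largest $p_T$ in each patch. For PUPPI, it is linear in the number of collisions [7, eqs. (4.1)–(4.2)]. Since $\int pF(dp)<\infty$, the pile-up above the cut totals $o(\mu)$ in probability.

Let $S$ consist of $\lceil\mu\rceil$ particles of 1 GeV, close enough together that $\tau_1(S)\le\tau$. All are discarded, so the error is at least $(1-o(1))\mu$. This is the known collinear unsafety of a particle-level cut [6].

(c) For the empty signal, $|\hat S|\ge|Z|-4\pi^2\rho$. Divide the right side by $\sqrt\mu$ and apply the central limit theorem to the $n$ patch sums. The limit is $\sum_i\xi_i$ or $\sum_i\xi_i-n\,\mathrm{median}(\xi_i)$, where the $\xi_i$ are independent, identically distributed centred Gaussians. Both limits are symmetric and almost surely non-zero. For small $c$, the error therefore exceeds $c\sqrt\mu$ with probability at least $1/3$.

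(d) Generate particles with intensity $c'\sqrt\mu\,dx\,F(dp)$ in one tower, and move them all to its centre. The move leaves the tower sums unchanged, and the resulting signal has $\tau_1=0$. With probability tending to one, its $p_T$ is of order $\sqrt\mu$.

Equation (24) with $\beta=2$ bounds the total variation distance from pure pile-up by $\frac12\sqrt{e^I-1}$, where now $I\propto c'^2$. For small $c'$, any method therefore errs by order $\sqrt\mu$, with probability at least $1/3$, either on such a signal or on the empty one. ∎

The table summarises the results for fixed $k$ and $\tau$.

| Method | Worst-case error |
|---|---|
| Wavelet filtering [1] on a fixed array | $\ge c\mu$ |
| Particle-level SoftKiller and PUPPI | $\ge c\mu$ |
| Area-based subtraction, or any method on fixed towers | $\ge c\sqrt\mu$ |
| Haar subtraction (Section 4.1) | $O\big((\mu\log\mu)^{1/4}\big)$ |
| Cone subtraction (Section 4.2) | Expression (1) |
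| Best possible method | Expression (1) |

Part (d) shows that fourth-root scaling requires fine angular resolution, for our algorithms as for any other. The improvement over [1] nevertheless survives at equal resolution. On the same fixed array and at fixed $\delta$, every slack is $O(\sqrt\mu)$ with probability at least $1-\delta$. Whenever $Z$ is also admissible, equation (15) bounds the summed pixel errors of the Haar algorithm by $2W_J=O(\sqrt\mu)$. For pixel selection they are of order $\mu$ in the worst case, by part (a).

## 6 Conclusion

Although pile-up noise grows as $\sqrt\mu$, the error in reconstructing a signal of bounded $k$-jettiness need only grow as $(\mu\log\mu)^{1/4}$. The gain comes from shrinking the windows around the jets as the noise rises, and the multi-scale constraints select the right angle automatically. Haar windows give the optimal rate in nearly linear time. Cone windows also give the optimal constant. At every $\mu$, both algorithms leave no momentum away from the signal, at a chosen confidence level.

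The optimality statement is a worst-case, asymptotic result at particle level. It requires the $k$-jettiness to be small compared with the noise level, and the relative corrections in our bounds vanish only logarithmically. The method is also biased low by construction. We have run no simulations, and we do not claim better average performance than tuned or trained methods on a particular process at $\mu=200$. That question needs a detector-level study, for which Theorem 1 allows the thresholds to be taken directly from zero-bias data.

## References

[1] P. Hansen, J. W. Monk and C. Wiglesworth, *A wavelet based pile-up mitigation method for the LHC upgrade*, arXiv:1812.07412.

[2] J. W. Monk, *Wavelet analysis: event de-noising, shower evolution and jet substructure without jets*, arXiv:1405.5008.

[3] M. Cacciari and G. P. Salam, *Pileup subtraction using jet areas*, arXiv:0707.1378.

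[4] P. Berta, M. Spousta, D. W. Miller and R. Leitner, *Particle-level pileup subtraction for jets and jet shapes*, arXiv:1403.3108.

[5] P. T. Komiske, E. M. Metodiev and J. Thaler, *The hidden geometry of particle collisions*, arXiv:2004.04159.

[6] M. Cacciari, G. P. Salam and G. Soyez, *SoftKiller, a particle-level pileup removal method*, arXiv:1407.0408.

[7] D. Bertolini, P. Harris, M. Low and N. Tran, *Pileup per particle identification*, arXiv:1407.6013.

[8] G. Soyez, *Pileup mitigation at the LHC: a theorist's view*, arXiv:1801.09721.

[9] P. T. Komiske, E. M. Metodiev, B. Nachman and M. D. Schwartz, *Pileup mitigation with machine learning (PUMML)*, arXiv:1707.08600.

[10] L. Gouskos et al., *Optimal transport for a novel event description at hadron colliders*, arXiv:2211.02029.

[11] M. Rakib et al., *PhyGHT: physics-guided hypergraph transformer for signal purification at the HL-LHC*, arXiv:2602.20475.

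[12] K. Frick, P. Marnitz and A. Munk, *Statistical multiresolution Dantzig estimation in imaging: fundamental concepts and algorithmic framework*, arXiv:1101.4373.

[13] L. Dümbgen and V. G. Spokoiny, *Multiscale testing of qualitative hypotheses*, Ann. Statist. 29 (2001) 124.

[14] D. L. Donoho, *Asymptotic minimax risk for sup-norm loss: solution via optimal recovery*, Probab. Theory Relat. Fields 99 (1994) 145.

[15] P. Indyk and E. Price, *K-median clustering, model-based compressive sensing, and sparse recovery for earth mover distance*, arXiv:1104.4674.

[16] G. Durand, G. Blanchard, P. Neuvial and E. Roquain, *Post hoc false positive control for spatially structured hypotheses*, arXiv:1807.01470.

[17] B. Piccoli and F. Rossi, *On properties of the generalized Wasserstein distance*, Arch. Ration. Mech. Anal. 222 (2016) 1339.

[18] P. T. Komiske, E. M. Metodiev and J. Thaler, *The metric space of collider events*, arXiv:1902.02346.

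[19] I. W. Stewart, F. J. Tackmann and W. J. Waalewijn, *N-jettiness: an inclusive event shape to veto jets*, arXiv:1004.2489.

[20] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press (2013).

[21] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer (1991).

[22] B. von Bahr and C.-G. Esseen, *Inequalities for the rth absolute moment of a sum of random variables, 1 ≤ r ≤ 2*, Ann. Math. Statist. 36 (1965) 299.
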